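\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\VTr}{\underline{\mathrm{Tr}}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A kinetic energy identity for 2-d homogeneous materials]{A kinetic energy identity for two-dimensional homogeneous materials}
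\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier, Lahbabi and Maichine proved that, for electrons in a homogeneous slab, the Pauli
principle can be traded for a term $\pi\Tr(G^2)$ in a one-dimensional energy. We prove their
theorem by expanding the square. The argument needs neither a diagonalization of $G$ nor the
bathtub principle, and it turns their inequality into an identity with a nonnegative remainder.
We also determine the cases of equality, and give a self-contained proof that the reduced
Hartree--Fock problem is well-posed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Density Functional Theory, the electrons of a homogeneous slab are described by an operator
$0\le\gamma\le1$ on $L^2(\R^3)$ which commutes with the translations parallel to the slab. Such a
state is a family of operators $0\le\gamma_\bk\le1$ on $L^2(\R)$, indexed by the parallel momentum
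$\bk\in\R^2$. The key theorem of Gontier, Lahbabi and Maichine~\cite[Theorem~2.6]{GLM21} replaces
this family by the single operator $G=(2\pi)^{-2}\int\gamma_\bk\rd\bk$, and the kinetic energy per
unit surface by
\[
  \tfrac12\Tr(-\Delta G)+\pi\Tr(G^2).
\]
It reduces Kohn--Sham models for translation invariant states to models on the line. Analogous
results are known for wires~\cite{BLMM} and in a constant magnetic field~\cite{GLM23,GCLM}.

The proof in~\cite{GLM21} expands $G$ in an eigenbasis $(\phi_j)$ and studies the occupation
numbers $\langle\phi_j,\gamma_\bk\phi_j\rangle$. Each $j$ gives a constrained minimization problem
over functions of $\bk$. These problems are solved with the bathtub
principle~\cite[Theorem~1.14]{LL}, and their minima are computed and summed. The proofs
in~\cite{GLM23,BLMM} follow the same scheme.

\medskip

In this note, we show that for a slab these steps can all be omitted. We write $\Tr(G^2)$ as a
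double integral of $\Tr(\gamma_\bk\gamma_\bq)$, restrict it to $|\bq|<|\bk|$ by symmetry, and use
$\gamma_\bq\le1$. What is left is the area of a disc. The only loss comes from
$\Tr(\gamma_\bk(1-\gamma_\bq))\ge0$, so the same computation gives the exact remainder, and
shows that it vanishes for a nested family of projections.

The operator $G$ and the optimal state are those of~\cite{GLM21}. The scalar form of our estimate,
$(\int_0^\infty f)^2\le2\int_0^\infty tf(t)\rd t$ for $0\le f\le1$, is a case of Steffensen's
inequality~\cite{Steffensen} (see also~\cite{Rabier}), and symmetrizing a double integral is a
classical device. Our observation is that it still works when the $\gamma_\bk$ do not commute. We
have not found the resulting identity~\eqref{eq:identity} in the literature.

\medskip

The results are stated in Section~\ref{sec:results}. Section~\ref{ssec:fibers} recalls the
setting, and Section~\ref{ssec:proof} contains the whole proof of the reduction theorem. The
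remaining parts are complements, which that proof does not use: the cases of equality
(Section~\ref{ssec:equality}), the reduced Hartree--Fock model (Section~\ref{sec:rHF}) and other
dimensions (Appendix~\ref{app:dim}). We do not revisit the Thomas--Fermi model or the decay
estimates of~\cite{GLM21}.

\section{Main results}\label{sec:results}

\subsection{Main results for the kinetic energy}

We write $\fS_1$ and $\fS_2$ for the trace class and the Hilbert--Schmidt class on $L^2(\R)$. For a
bounded operator $A\ge0$ on $L^2(\R^3)$, the trace per unit surface is
$\VTr(A):=\Tr(\1_\Gamma A\1_\Gamma)$, where $\Gamma:=[-\frac12,\frac12]^2\times\R$. The sets of
states and of reduced states are
\begin{align*}
  \cP&:=\bigl\{\gamma\text{ on }L^2(\R^3):\ 0\le\gamma\le1,\ \VTr(\gamma)<\infty,\
        \gamma\text{ commutes with translations in }(x_1,x_2)\bigr\},\\
  \cG&:=\bigl\{G\in\fS_1:\ G\ge0\bigr\}.
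\end{align*}
The density $\rho_G\in L^1(\R)$ is given by $\int_E\rho_G=\Tr(\1_EG\1_E)$ for Borel sets
$E\subset\R$. The kinetic energy is
$\Tr(-\Delta G):=\sup_n\Tr(T_n^{1/2}GT_n^{1/2})\in[0,\infty]$, where $T_n:=\min\{-\Delta,n\}$. The
same formulas with $\VTr$ define $\rho_\gamma$, a function of $x_3$, and $\VTr(-\Delta\gamma)$.

\begin{theorem}[{\cite[Theorem~2.6]{GLM21}}]\label{th:main}
Each $\gamma\in\cP$ has the same density as some $G\in\cG$ for which
\begin{equation}\label{eq:main}
  \tfrac12\VTr(-\Delta\gamma)\ \ge\ \tfrac12\Tr(-\Delta G)+\pi\Tr(G^2).
\end{equation}
Each $G\in\cG$ has the same density as some $\gamma\in\cP$ for which \eqref{eq:main} is an
equality. Hence, for every density $\rho$,
\[
  \inf_{\gamma\in\cP,\ \rho_\gamma=\rho}\tfrac12\VTr(-\Delta\gamma)
  =\inf_{G\in\cG,\ \rho_G=\rho}\bigl\{\tfrac12\Tr(-\Delta G)+\pi\Tr(G^2)\bigr\}.
\]
\end{theorem}

Our proof gives a more precise statement. Let $\gamma_\bk$ be the fibers of $\gamma$ (see
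Section~\ref{ssec:fibers}), and let $\nu$ be $(2\pi)^{-2}$ times the Lebesgue measure on $\R^2$. We
pass from $\cP$ to $\cG$ and back with the maps $\gamma\mapsto G_\gamma$ and $G\mapsto\gamma^G$,
where
\begin{equation}\label{eq:maps}
  G_\gamma:=\int_{\R^2}\gamma_\bk\rd\nu(\bk),
  \qquad
  \gamma^G_\bk:=\1\Bigl(G>\frac{|\bk|^2}{4\pi}\Bigr).
\end{equation}
We show that every $\gamma\in\cP$ satisfies, in $[0,\infty]$,
\begin{equation}\label{eq:identity}
  \boxed{\ \tfrac12\VTr(-\Delta\gamma)=\tfrac12\Tr(-\Delta G_\gamma)+\pi\Tr(G_\gamma^2)+\cR(\gamma),\ }
\end{equation}
with the remainder
\[
  \cR(\gamma):=2\pi\iint_{|\bq|<|\bk|}\Tr\bigl(\gamma_\bk(1-\gamma_\bq)\bigr)\rd\nu(\bq)\rd\nu(\bk)\ \ge0.
\]
This term counts the pairs formed by an electron and a hole of smaller parallel momentum. It
singles out the optimal states.

\begin{proposition}[Cases of equality]\label{prop:equality}
Let $\gamma\in\cP$ and $G=G_\gamma$. Then $\cR(\gamma)=0$ if and only if $\gamma=\gamma^G$.
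\end{proposition}

\subsection{Main results for the rHF model}

Let $0\le\mu\in L^1(\R)$ be the nuclear density, with $Z:=\int\mu>0$. As in~\cite{GLM21}, the
Hartree energy of $f\in L^1(\R)$ is $\cD_1(f):=4\pi\int_\R W_f^2\in[0,\infty]$, where
$W_f(x):=\int_{-\infty}^xf$. The reduced Hartree--Fock (rHF) energies in three dimensions and in one
dimension are
\begin{align*}
  \cE_3(\gamma)&:=\tfrac12\VTr(-\Delta\gamma)+\tfrac12\cD_1(\rho_\gamma-\mu),\\
  \cE(G)&:=\tfrac12\Tr(-\Delta G)+\pi\Tr(G^2)+\tfrac12\cD_1(\rho_G-\mu).
\end{align*}
We denote by $\cI_3$ and $\cI$ their infima over $\cP$ and $\cG$, under the constraints
$\VTr(\gamma)=Z$ and $\Tr(G)=Z$.

\begin{theorem}\label{th:rHF}
We have $\cI_3=\cI<\infty$, and each problem has exactly one minimizer. If $G_*$ is the minimizer
for $\cI$, then $\gamma^{G_*}$ is the minimizer for $\cI_3$, and they have the same density
$\rho_*$. Moreover, there is $\lambda\in\R$ such that
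\[
  G_*=\tfrac1{2\pi}(\lambda-H_*)_+,\qquad H_*:=-\tfrac12\Delta+\Phi_*,
\]
where $\Phi_*$ is determined by $-\Phi_*''=4\pi(\rho_*-\mu)$, $\Phi_*'(\pm\infty)=0$ and
$\Phi_*(0)=0$.
\end{theorem}

This is~\cite[Theorems~2.7 and~2.8]{GLM21}, with the addition that the three-dimensional minimizer
is unique in $\cP$. By~\eqref{eq:maps}, its fibers are $\1(\frac12|\bk|^2+H_*<\lambda)$, as the
Aufbau principle predicts.

\section{Reduction of the kinetic energy}\label{sec:kinetic}

\subsection{Fibers of a homogeneous state}\label{ssec:fibers}

We recall the standard description of $\cP$, which is also the starting point of~\cite{GLM21}.
After a Fourier transform in $(x_1,x_2)$, a bounded operator which commutes with the translations
in these variables commutes with all bounded functions of $\bk$. It is therefore the direct integral
of a measurable family of operators on $L^2(\R)$, called its fibers~\cite[Theorem~XIII.84]{RS4}. The
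condition $0\le\gamma\le1$ means that $0\le\gamma_\bk\le1$ for almost every $\bk$, and
\begin{equation}\label{eq:fibers}
\begin{gathered}
  \VTr(\gamma)=\int\Tr(\gamma_\bk)\rd\nu(\bk),\qquad
  \rho_\gamma=\int\rho_{\gamma_\bk}\rd\nu(\bk),\\
  \VTr(-\Delta\gamma)=\int\bigl(\Tr(-\Delta\gamma_\bk)+|\bk|^2\,\Tr(\gamma_\bk)\bigr)\rd\nu(\bk).
\end{gathered}
\end{equation}
Indeed, an orthonormal basis $(f_i)$ of $L^2([-\frac12,\frac12]^2)$ satisfies
$\sum_i|\widehat{f_i}(\bk)|^2=(2\pi)^{-2}$ by Parseval's identity. Computing the trace in a product
basis gives $\VTr(A)=\int\Tr(A_\bk)\rd\nu(\bk)$ for every bounded $A\ge0$ with fibers $A_\bk$. We
obtain~\eqref{eq:fibers} by taking $A=\gamma$, $A=\1_E\gamma\1_E$ and $A=T_n^{1/2}\gamma T_n^{1/2}$,
with monotone convergence in the last case.

\subsection{Expanding the square: Proof of Theorem~\ref{th:main}}\label{ssec:proof}

Let $\gamma\in\cP$. By~\eqref{eq:fibers}, the integral defining $G:=G_\gamma$ converges in $\fS_1$.
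So $G\in\cG$ and, by linearity and monotone convergence, $\rho_G=\rho_\gamma$ and
\[
  \tfrac12\VTr(-\Delta\gamma)=\tfrac12\Tr(-\Delta G)+\tfrac12\int|\bk|^2\,\Tr(\gamma_\bk)\rd\nu(\bk).
\]
The disc $\{\bq:|\bq|<|\bk|\}$ has $\nu$-measure $|\bk|^2/4\pi$, so
\begin{equation}\label{eq:disc}
  \tfrac12\int|\bk|^2\,\Tr(\gamma_\bk)\rd\nu(\bk)
  =2\pi\iint_{|\bq|<|\bk|}\Tr(\gamma_\bk)\rd\nu(\bq)\rd\nu(\bk).
\end{equation}
The function $\Tr(\gamma_\bk\gamma_\bq)$ is integrable and symmetric in $(\bk,\bq)$, so
\begin{equation}\label{eq:square}
  \pi\Tr(G^2)=2\pi\iint_{|\bq|<|\bk|}\Tr(\gamma_\bk\gamma_\bq)\rd\nu(\bq)\rd\nu(\bk).
\end{equation}
Subtracting~\eqref{eq:square} from~\eqref{eq:disc} gives~\eqref{eq:identity}. A product of two
nonnegative operators has nonnegative trace, hence $\cR(\gamma)\ge0$, and~\eqref{eq:main} follows.

Conversely, let $G\in\cG$. For every number $g\ge0$, the same disc formula reads
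$\int\1(g>|\bk|^2/4\pi)\rd\nu(\bk)=g$. The functional calculus thus gives
$\int\gamma^G_\bk\rd\nu(\bk)=G$. In particular $\gamma^G\in\cP$, and its density is $\rho_G$. The
projections $\gamma^G_\bk$ decrease with $|\bk|$, so $\gamma^G_\bk(1-\gamma^G_\bq)=0$ for
$|\bq|<|\bk|$. Hence $\cR(\gamma^G)=0$, and~\eqref{eq:main} is an equality. \qed

\subsection{Optimal states: Proof of Proposition~\ref{prop:equality}}\label{ssec:equality}

We use the following familiar fact here and in Section~\ref{ssec:EL}.

\begin{lemma}\label{lem:plus}
Let $B,C\ge0$ be self-adjoint, with $B$ bounded and $\Ran B\subset\Ker C$. Then $(B-C)_+=B$.
\end{lemma}

\begin{proof}
The closure of $\Ran B$ reduces both operators. On this space $B-C=B\ge0$. On its orthogonal
complement, $B=0$ and $B-C=-C\le0$.
\end{proof}

We already know that $\cR(\gamma^G)=0$. Assume now that $\cR(\gamma)=0$. Two nonnegative operators
whose product has zero trace have zero product, so $\gamma_\bk(1-\gamma_\bq)=0$ for almost every
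pair with $|\bq|<|\bk|$. We set $t:=|\bk|^2/4\pi$ and write $G-t=B-C$, with
\[
  B:=\int_{|\bq|>|\bk|}\gamma_\bq\rd\nu(\bq)\ge0,\qquad
  C:=\int_{|\bq|<|\bk|}(1-\gamma_\bq)\rd\nu(\bq)\ge0.
\]
For almost every $\bk$, Fubini's theorem gives $B\gamma_\bk=\gamma_\bk B=B$ and $C\gamma_\bk=0$.
Then $CB=C\gamma_\bk B=0$, and Lemma~\ref{lem:plus} yields
\[
  (G-t)\gamma_\bk=B=(G-t)_+=(G-t)\1(G>t).
\]
Since $G$ has countably many eigenvalues, $G-t$ is injective for almost every $\bk$. We conclude
that $\gamma_\bk=\1(G>t)$. \qed

\section{The reduced Hartree--Fock model: Proof of Theorem~\ref{th:rHF}}\label{sec:rHF}

We write $W_G:=W_{\rho_G-\mu}$. The reduced energy is a linear term plus two squared Hilbert norms:
\[
  \cE(G)=\tfrac12\Tr(-\Delta G)+\pi\|G\|_{\fS_2}^2+2\pi\|W_G\|_{L^2}^2.
\]
As in the projection theorem for Hilbert spaces, the parallelogram law then makes minimizing
sequences converge, without extracting subsequences.

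\subsection{Existence and uniqueness of the minimizers}

To see that $\cI<\infty$, we use the trial state $G=|\sqrt\rho\rangle\langle\sqrt\rho|$
of~\cite{GLM21}, where $\rho:=\frac12\mathrm e^{-|\cdot|}*\mu\in L^1\cap L^\infty$. We have
$\Tr(G)=Z$, $\rho-\mu=\rho''$ and $|\rho'|\le\rho$. Therefore $W_G=\rho'\in L^2$ and
$\Tr(-\Delta G)\le Z/4$.

For $G,G'\in\cG$ of trace $Z$ and finite energy, the parallelogram law gives
\[
  \tfrac\pi2\|G-G'\|_{\fS_2}^2+\pi\|W_G-W_{G'}\|_{L^2}^2
  =\cE(G)+\cE(G')-2\cE\bigl(\tfrac{G+G'}2\bigr)\le\cE(G)+\cE(G')-2\cI.
\]
So there is at most one minimizer, and a minimizing sequence satisfies $G_n\to G_*$ in $\fS_2$ and
$W_{G_n}\to W$ in $L^2$. We have $G_*\ge0$ and, by Fatou's lemma, $\Tr(G_*)\le Z$ and
$\Tr(-\Delta G_*)\le\liminf\Tr(-\Delta G_n)$.

Let us identify $W$. We take $\chi\in C_c^\infty(\R)$ and $P:=\1(-\Delta\le r^2)$, so that
$\chi P\in\fS_2$ and $\Tr(\chi PG_n)\to\Tr(\chi PG_*)$. For $G=G_n$ and for $G=G_*$,
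\[
  \Bigl|\int\chi\rho_G-\Tr(\chi PG)\Bigr|
  \le\|\chi\|_\infty\|(1-P)G^{1/2}\|_{\fS_2}\|G^{1/2}\|_{\fS_2}
  \le\frac{\|\chi\|_\infty}{r}\sqrt{Z\,\Tr(-\Delta G)}.
\]
The right side tends to $0$ as $r\to\infty$, uniformly in $n$. Thus $\rho_{G_n}\to\rho_*:=\rho_{G_*}$
in distributions, and $W'=\rho_*-\mu$. A function in $L^2$ with an integrable derivative tends to
$0$ at $\pm\infty$. Hence $W=W_{G_*}$ and $\Tr(G_*)=Z$. It follows that
$\cE(G_*)\le\lim\cE(G_n)=\cI$, so $G_*$ is the minimizer.

Finally, let $\gamma\in\cP$ with $\VTr(\gamma)=Z$. By~\eqref{eq:identity},
$\cE_3(\gamma)=\cE(G_\gamma)+\cR(\gamma)\ge\cI$. Equality holds exactly when $G_\gamma=G_*$ and
$\cR(\gamma)=0$. By Proposition~\ref{prop:equality}, this means $\gamma=\gamma^{G_*}$.

\subsection{The Euler--Lagrange equation}\label{ssec:EL}

The potential is $\Phi_*(x)=-4\pi\int_0^xW$. It is continuous and grows at most linearly. By the
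Faris--Lavine theorem, a Schr\"odinger operator with a real continuous potential
$V\ge-c(1+x^2)$ is essentially self-adjoint on $C_c^\infty(\R)$~\cite[Theorem~X.38 and its
corollary]{RS2}. This applies to $H_*$, and hence to $h:=H_*+2\pi G_*$. Following~\cite{GLM21}, we
look for $\lambda$ such that $h\ge\lambda$ and $\Ran G_*\subset\Ker(h-\lambda)$. As $\Phi_*$ is not
known to be bounded, we only change the density on compact sets.

Let $u$ be either $0$ or $\sqrt g\,\phi$, where $\phi$ is a normalized eigenfunction of $G_*$ with
eigenvalue $g>0$. Then $G_*\ge|u\rangle\langle u|$ and $u\in H^1(\R)$. Let $\mathcal A$ be the set
of all operators
\[
  A=|u+\psi\rangle\langle u+\psi|-|u\rangle\langle u|,\qquad\psi\in C_c^\infty(\R).
\]
For such an $A$, we have $G_*+A\ge0$, the density $\rho_A$ has compact support, and
\[
  \ell(A):=\tfrac12\Tr(-\Delta A)+2\pi\Tr(G_*A)+\int\Phi_*\rho_A
  =2\Re\langle h\psi,u\rangle+\langle h\psi,\psi\rangle.
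\]
If $A$ is a convex combination of elements of $\mathcal A$ and $\Tr(A)=0$, then $G_*+tA$ is
admissible for $0\le t\le1$. In addition $W_{\rho_A}$ has compact support, so an integration by
parts gives $4\pi\int WW_{\rho_A}=\int\Phi_*\rho_A$. The derivative of $\cE(G_*+tA)$ at $t=0$ is
therefore $\ell(A)$, and minimality implies $\ell(A)\ge0$.

We apply this to the traceless convex combination of $A_+,A_-\in\mathcal A$, where
$\Tr(A_+)>0>\Tr(A_-)$, and find
\[
  \frac{\ell(A_-)}{\Tr(A_-)}\le\frac{\ell(A_+)}{\Tr(A_+)}.
\]
Both signs of the trace occur: take $u=0$, or $u\ne0$ and $\psi$ close to $-u$. We can thus choose
$\lambda\in\R$ between the supremum of the left side and the infimum of the right side. Then
$\ell(A)\ge\lambda\Tr(A)$ for all $A\in\mathcal A$, that is,
\[
  2\Re\langle(h-\lambda)\psi,u\rangle+\langle(h-\lambda)\psi,\psi\rangle\ge0
  \qquad\text{for all }\psi\in C_c^\infty(\R).
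\]
The choice $u=0$ gives $h\ge\lambda$. Replacing $\psi$ by small complex multiples of $\psi$ gives
$\langle(h-\lambda)\psi,u\rangle=0$, so $u\in\Ker(h-\lambda)$ by essential self-adjointness. Hence
$\Ran G_*\subset\Ker(h-\lambda)$. Lemma~\ref{lem:plus} with $B=2\pi G_*$ and $C=h-\lambda$ now gives
$2\pi G_*=(\lambda-H_*)_+$. \qed

\appendix

\section{General dimension}\label{app:dim}

Consider states on $L^2(\R^{s+d})$ which are invariant under translations in the first $s$
variables. The proof in Section~\ref{ssec:proof} does not depend on the space on which the fibers
act, so it covers $s=2$ and every $d$. For other values of $s$, the penalization stated
in~\cite[Remark~2.11]{GLM21} is not quadratic. It can be obtained from the momentum cut-off of
Rumin~\cite{Rumin}; see~\cite[Section~6.1]{Frank} for a matrix-valued use of that idea.

\begin{proposition}
For all $s,d\ge1$, Theorem~\ref{th:main} holds with $\pi\Tr(G^2)$ replaced by
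$c_{\rm TF}(s)\Tr(G^{1+2/s})$, where
\[
  c_{\rm TF}(s):=\frac{s}{2(s+2)}\,\omega^{-2/s},\qquad
  \omega:=\frac{|\mathbb S^{s-1}|}{s(2\pi)^s}.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be $(2\pi)^{-s}$ times the Lebesgue measure on $\R^s$, so that a ball of radius $r$ has
measure $\omega r^s$. With $G:=G_\gamma$, the density and the transverse kinetic energy are treated
as before. For $r>0$, we set $B_r:=\int_{|\bk|>r}\gamma_\bk\rd\nu(\bk)\ge0$. Since $\gamma_\bk\le1$,
we have $G-\omega r^s\le B_r$. Taking the trace on the range of $\1(G>\omega r^s)$ gives
$\Tr(G-\omega r^s)_+\le\Tr(B_r)$. Therefore
\[
  \tfrac12\int|\bk|^2\,\Tr(\gamma_\bk)\rd\nu(\bk)=\int_0^\infty\Tr(B_r)\,r\rd r
  \ge\int_0^\infty\Tr(G-\omega r^s)_+\,r\rd r=c_{\rm TF}(s)\Tr(G^{1+2/s}).
\]
Conversely, for $G\in\cG$, the fibers $\gamma_\bk:=\1(G>\omega|\bk|^s)$ give $G_\gamma=G$ and
$B_r=(G-\omega r^s)_+$, so equality holds.
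\end{proof}

\end{document}
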